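# Exact complexity asymptotics and optimal symbolic codings of nilsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Host, Kra and Maass proved that the topological complexity of a minimal nilsystem of dimension $d$ lies between two constant multiples of $\varepsilon^{-d}n^p$. They asked for the least word complexity of a subshift having the nilsystem as a factor. We replace their estimate by an asymptotic formula. We then show that, unless the system is a rotation, every coding needs an extra power of $\log n$, and that for almost every nilsystem a power of $\log n$ is enough. The two powers agree for typical Weyl and Heisenberg systems. Finally, we determine the optimal polynomial exponent of a coding for every such nilsystem. For the skew shift it is $2-2/\iota(\alpha)$, where $\iota$ is the irrationality exponent.

## 1. Introduction

### Setting

Let $(X=G/\Gamma,T)$, with $Tx=\tau x$, be a minimal nilsystem of dimension $d$ that is not a rotation. Its only invariant probability measure is the Haar measure $\mu$. As in [HKM, §2.2], we may assume that the identity component $G_0$ is simply connected and that $G$ is generated by $G_0$ and $\tau$.

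Fix any Euclidean norm on the Lie algebra $\mathfrak g$. It defines a right-invariant Riemannian metric on $G_0$, hence a volume and a distance $\rho$ on $X$. Distinct components of $X$ are placed at a fixed large distance. Put
$$\rho_n(x,y)=\max_{0\le k<n}\rho(T^kx,T^ky).$$
Let $\mathcal S(\varepsilon,n)$ be the least number of open $\rho_n$-balls of radius $\varepsilon$ that cover $X$.

Write $A=\mathrm{Ad}_\tau=e^N$, where $N$ is a nilpotent derivation. We have $N\ne0$, since otherwise $T$ is an isometry. If the Jordan blocks of $N$ have sizes $m_i$, set
$$p=\sum_i\binom{m_i}{2}\ge1,\qquad q=\sum_{m_i\ge2}m_i\ge2 .$$
Then $p=\sum_{\ell\ge1}\operatorname{rank}(A-1)^\ell$ is the total commutator dimension of [HKM].

A *symbolic extension* of $X$ is a subshift $Y$ on a finite alphabet that has $X$ as a topological factor. Its number of words of length $n$ is $\mathcal C_Y(n)$.

There are two basic families of examples.

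- The *Weyl system* is $(x_1,\dots,x_d)\mapsto(x_1+\alpha,x_2+x_1,\dots,x_d+x_{d-1})$ on $\mathbb T^d$. It has $p=d(d-1)/2$ and $q=d$. For $d=2$ it is the *skew shift*.
- A *Heisenberg system* is a minimal translation of the standard three-dimensional Heisenberg nilmanifold. It has $p=1$ and $q=2$.

### Previous results

The main theorem of Host, Kra and Maass [HKM] gives
$$c\,\varepsilon^{-d}n^p\le \mathcal S(\varepsilon,n)\le C\varepsilon^{-d}n^p. \tag{1.1}$$
It sharpened a polynomial upper bound from [DDMSY]. Kanigowski, Vinhage and Wei [KVW] extended the computation to quasi-unipotent flows and to measure-theoretic slow entropy, and [KKVW] treats abelian unipotent actions. These works determine the rate of growth but give no asymptotic formula.

From (1.1), Host, Kra and Maass deduce that $\mathcal C_Y(n)/n^p\to\infty$ for every symbolic extension. Their Question 2 asks for a symbolic extension of least possible complexity. The natural coding of the Weyl system has complexity of order $n^{p+d}$, by Arnoux and Mauduit [AM]; see also [DDMP, §5]. Adamczewski and Konieczny [AK] prove polynomial bounds for bracket words, which are semialgebraic codings of nilsystems. I know of no better bounds in either direction.

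### New results

Choose a Jordan basis $e_1,\dots,e_d$ for $N$, and let $w_i$ be the largest $w$ with $N^we_i\neq0$. Then $\sum w_i=p$. For $\xi=\sum\xi_ie_i$ put
$$P_\xi(t)=\sum_i\xi_i\frac{t^{w_i}}{w_i!}N^{w_i}e_i,\qquad \|\xi\|_*=\max_{0\le t\le1}\|P_\xi(t)\|.$$
This is a norm; let $\mathcal B$ be its closed unit ball. Let $\mathcal N(R)$ be the least number of translates of $\mathcal B$ that cover $R\mathcal B$. The limit $\vartheta(\mathcal B)=\lim_{R\to\infty}R^{-d}\mathcal N(R)$ exists and is the classical translative covering density [R].

**Theorem A (asymptotic formula).**

1. For every sufficiently small $\varepsilon$ outside a countable set, $\lim_{n\to\infty}n^{-p}\mathcal S(\varepsilon,n)$ exists and lies in $(0,\infty)$.
2. As $\varepsilon\to0$ and $n\to\infty$, at any relative speed,
$$\mathcal S(\varepsilon,n)\sim\vartheta(\mathcal B)\,\frac{\operatorname{vol}X}{\operatorname{vol}\mathcal B}\;\varepsilon^{-d}n^p .$$

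The lower bound in (1.1) improves when all orbit segments must be described by a single coding. Let $S$ be the shift on $\mathcal A^{\mathbb Z}$, with $\mathcal A$ finite. An *$\varepsilon$-coding* is a nonempty closed $(S\times T)$-invariant set $\Omega\subset\mathcal A^{\mathbb Z}\times X$ such that
$$(y,x),(y',x')\in\Omega,\quad y_0=y_0'\quad\Longrightarrow\quad\rho(x,x')\le\varepsilon .$$
Let $\mathcal C(n)$ count the words of length $n$ in its first coordinate.

Any finite partition $\mathcal P$ into sets of diameter at most $\varepsilon$ gives an $\varepsilon$-coding, namely the closure of the graph of the itinerary map. In that case $\mathcal C(n)$ counts the nonempty atoms of $\bigvee_{k<n}T^{-k}\mathcal P$. A symbolic extension also gives an $\varepsilon$-coding after passing to a higher block presentation, which changes $\mathcal C_Y$ by a bounded factor.

**Theorem B (logarithmic gain).** Let $\varepsilon$ be sufficiently small. For every $\varepsilon$-coding and every $K>0$,
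$$\mathcal C(n)\ge K\,n^p\Big(\frac{\log n}{\log\log n}\Big)^{q}$$
for all $n$ outside a set of logarithmic density zero. In particular, this holds for every symbolic extension. For almost every Heisenberg system, $q$ can be replaced by $3$.

Here and below, *almost every* means that $\tau$ is replaced by $g\tau$ for Haar-almost every $g\in G_0$, with $p$ and $q$ computed for $g\tau$. Almost all these systems are minimal, because minimality is equivalent to that of the rotation on $G/[G,G]\Gamma$ [L]. Almost all of them have $N\neq0$.

**Theorem C (nearly optimal codings).** Let $\delta_j>0$ satisfy $\sum\delta_j<\infty$ and $\delta_{j+1}/\delta_j\to1$. Suppose that, for all large $j$, the pair $(\delta,n)=(\delta_j,2^j)$ satisfies the no-return condition
$$\rho_n(T^kx,x)\ge\delta\qquad\text{for all }x\in X,\ 0<|k|\le n. \tag{NR}$$
Then $X$ has a minimal symbolic extension with
$$\mathcal C_Y(n)=O\big(n^p\,\delta_{\lfloor\log_2n\rfloor}^{-d}\big).$$
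For each such sequence $(\delta_j)$, the hypothesis holds for almost every nilsystem. For Weyl systems it holds for almost every $\alpha$ and for every badly approximable $\alpha$.

Taking $\delta_j=1/(j\log^2j)$ gives $\mathcal C_Y(n)=O(n^p(\log n)^d(\log\log n)^{2d})$. Together with Theorem B, this gives the following.

**Corollary.** For almost every nilsystem, a symbolic extension of complexity $O(n^p(\log n)^\gamma)$ exists for every $\gamma>d$ and for no $\gamma<q$. In the same sense, the optimal complexity is

- $n^{d(d-1)/2}(\log n)^{d+o(1)}$ for the Weyl system, for almost every $\alpha$ and every badly approximable $\alpha$;
- $n(\log n)^{3+o(1)}$ for almost every Heisenberg system.

Thus the optimal complexity for a typical skew shift is $n(\log n)^{2+o(1)}$, whereas the natural coding has complexity of order $n^3$.

Some arithmetic hypothesis is necessary in Theorem C. Call $V\subset X$ *$(\delta,n)$-orbit-separated* if $\rho_n(T^kv,v')\ge\delta$ for all distinct $v,v'\in V$ and all $|k|\le n$. Let $\mathcal R(\delta,n)$ be the largest size of such a set.

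**Theorem D (optimal exponent).** For every $X$ as above and every sufficiently small $\varepsilon$,
$$\inf_Y\ \limsup_{n\to\infty}\frac{\log\mathcal C_Y(n)}{\log n}=1+\limsup_{n\to\infty}\frac{\log\mathcal R(\varepsilon,n)}{\log n}\ \in[p,p+1],$$
where $Y$ ranges over symbolic extensions. For the skew shift this number is $2-2/\iota(\alpha)$, where $\iota(\alpha)\in[2,\infty]$ is the irrationality exponent of $\alpha$.

These results answer Question 2 of [HKM] at the level of the exponent for every minimal nilsystem that is not a rotation, and up to a power of $\log n$ for almost every one. I do not determine the exact power of $\log n$ when $q<d$, except in the Heisenberg case. The $\log\log n$ factors also remain open.

## 2. Bowen metrics

Constants $c,C>0$ depend only on the system unless stated otherwise. We write $\|\cdot\|_{\mathbb T}$ for the distance to the nearest integer.

Let $|g|$ be the distance from $g\in G_0$ to the identity, so that the distance from $g$ to $h$ is $|gh^{-1}|$. Write also $Ag=\tau g\tau^{-1}$, so that $T(gx)=(Ag)Tx$. Put
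$$|g|_n=\max_{0\le k<n}|A^kg|,\qquad\|\xi\|_n=\max_{0\le k<n}\|A^k\xi\|.$$
We always have $\rho_n(gx,x)\le|g|_n$ and $|\exp\xi|\le\|\xi\|$. The map $\exp$ preserves volume, and on a small ball of radius $r$ it is bi-Lipschitz with constant $1+O(r)$.

By compactness, nontrivial elements of point stabilizers are bounded away from the identity. Also $A^{\pm1}$ are Lipschitz. Induction on $|k|$ therefore gives a small $\varepsilon_0>0$ with the following property. If $I\ni0$ is an integer interval and $\rho(T^kx,T^ky)\le\varepsilon_0$ on $I$, then $y=gx$ for a unique $g$ with $|g|\le\varepsilon_0$, and
$$\rho(T^kx,T^ky)=|A^kg|\qquad(k\in I). \tag{2.1}$$

Define $D_ne_i=n^{-w_i}e_i$, so that $\det D_n=n^{-p}$. Expanding $e^{kN}$ gives, for $|k|\le an$,
$$A^kD_n\xi=P_\xi(k/n)+O_a(\|\xi\|/n). \tag{2.2}$$
Hence $\|D_n\xi\|_n\to\|\xi\|_*$ locally uniformly, and $\|D_n\xi\|_n\asymp\|\xi\|$ uniformly in $n\ge1$. For integers $a\ge1$ and $|k|\le an$ it follows that
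$$\|A^k\xi\|_{an}\le C(a)\|\xi\|_n,\qquad \rho_{an}(T^kx,T^ky)\le C(a)\rho_n(x,y). \tag{2.3}$$
The second inequality is trivial when $\rho_n(x,y)>\varepsilon_0$, since $X$ is bounded.

We also recover the volume estimate of [HKM] for $\rho_n$-balls:
$$\mu(B_n(x,r))\asymp r^dn^{-p}\qquad(r\le\varepsilon_0). \tag{2.4}$$
It implies the *packing bound*: if $r'\le r\le\varepsilon_0/2$, an $r'$-separated subset of $B_n(x,r)$ has $O((r/r')^d)$ points.

The next lemma is a version of the polynomial divergence argument used in [KVW].

**Lemma 2.1.** For all $x,y,n$, we have $\rho_n(x,y)\le \frac Cn\sum_{0\le k<n}\rho(T^kx,T^ky)$.

*Proof.* Put $u_k=\rho(T^kx,T^ky)$. Consider a maximal interval $I\subset[0,n)$ on which $u_k\le\varepsilon_0$. By (2.1), $u_k$ is comparable on $I$ to the norm of a polynomial of degree less than $d$. By equivalence of norms on such polynomials, the mean of $u_k$ on $I$ is at least $c\max_Iu_k$, uniformly in $I$.

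If $I=[0,n)$, we are done. Otherwise every such $I$ is adjacent to a time at which $u_k>\varepsilon_0$, so $\max_Iu_k\ge c\varepsilon_0$. The mean over $[0,n)$ is then bounded below, while $\rho_n$ is bounded above. ∎

Finally, put $\mathfrak z=\ker N$ and $\mathfrak z_1=\mathfrak z\cap N\mathfrak g$, and let $Z=\exp\mathfrak z$ and $Z_1=\exp\mathfrak z_1$. The group $Z$ commutes with $T$. Since $[\zeta,N\eta]=N[\zeta,\eta]$ for $\zeta\in\mathfrak z$, the space $\mathfrak z_1$ is an ideal of $\mathfrak z$. Its codimension in $\mathfrak z$ is the number of Jordan blocks of size one, namely $d-q$.

## 3. Proof of Theorem A

We compare global covers with local ones by averaging, and then use Følner sets in a limit group.

If $g\in Z$ fixes a point, it fixes the orbit of that point and hence all of $X$. Let $\Lambda$ be the group of these elements. The kernel of the $G_0$-action is discrete and normal, so $\Lambda$ is discrete and central in $G_0$. Set $H=G_0/\Lambda$.

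For small $\varepsilon$, let $W=W_n(\varepsilon)\subset H$ be the image of $\{g:|g|_n<\varepsilon\}$. This set is symmetric, and $Wx=B_n(x,\varepsilon)$. For a bounded Borel set $E\subset H$ of positive volume, let $c_n(E,\varepsilon)$ be the least number of sets $Wh$ that cover $E$.

If $h\mapsto hx$ is injective on $E$ for every $x$, then
$$\frac{c_n(E,\varepsilon)}{\operatorname{vol}(WE)}\le\frac{\mathcal S(\varepsilon,n)}{\operatorname{vol}X}\le\frac{c_n(WE,\varepsilon)}{\operatorname{vol}E}. \tag{3.1}$$
To see this, let $F$ be the set of centres of a smallest cover of $X$, and put $F_x=\{h\in H:hx\in F\}$. By unimodularity, for every Borel set $E'$,
$$\int\#(F_x\cap E')\,d\mu(x)=\#F\cdot\frac{\operatorname{vol}E'}{\operatorname{vol}X}.$$
The sets $Wh$ with $h\in F_x\cap WE$ cover $E$, which gives the left inequality. The balls centred in $F\cap Ex$ lie in $WEx$, so they can be replaced by $c_n(WE,\varepsilon)$ balls. Minimality of $F$ gives $\#(F_x\cap E)\le c_n(WE,\varepsilon)$, which gives the right inequality.

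**Part 2.** Fix $R>1$ and apply (3.1) to $E=W_n(R\varepsilon)$, noting that $WE\subset W_n((R+1)\varepsilon)$. As $\varepsilon\to0$ and $n\to\infty$, (2.2) gives
$$\varepsilon^{-1}\big|\exp(\varepsilon D_n\xi)\exp(\varepsilon D_n\eta)^{-1}\big|_n\longrightarrow\|\xi-\eta\|_*$$
locally uniformly. The chart $\xi\mapsto\exp(\varepsilon D_n\xi)$ has Jacobian $\varepsilon^dn^{-p}$. So every limit point of
$$\varepsilon^dn^{-p}\,\mathcal S(\varepsilon,n)\operatorname{vol}\mathcal B/\operatorname{vol}X$$
lies between $\mathcal N(R-1)/(R+1)^d$ and $\mathcal N(R+2)/R^d$. Now let $R\to\infty$.

**Part 1.** Identify $H$ with $\mathfrak h=\mathfrak g/\log\Lambda$ through $\xi\mapsto\exp(D_n\xi)$. This is well defined because $D_n$ fixes $\mathfrak z$ pointwise. The Jacobian is $n^{-p}$. Let $*_n$ be the resulting product on $\mathfrak h$.

Since $N$ is a derivation, $[e_i,e_j]$ lies in $\ker N^{w_i+w_j+1}$, which is spanned by the $e_l$ with $w_l\le w_i+w_j$. Hence the brackets $D_n^{-1}[D_n\,\cdot\,,D_n\,\cdot\,]$ converge. Thus $*_n$ converges locally uniformly to a nilpotent Lie group law $*$, for which Lebesgue measure is a Haar measure.

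By (2.2), the functions $\xi\mapsto|\exp D_n\xi|_n$ also converge locally uniformly, and the sets $W_n(\varepsilon)$ are uniformly bounded in $\mathfrak h$. So, for compact $U\subset\mathfrak h$ and $\varepsilon<\varepsilon'$, using the same centres gives
$$c_m(U,\varepsilon')\le c_n(U,\varepsilon)\qquad\text{for all large }m,n. \tag{3.2}$$

Each compact $U$ satisfies the injectivity hypothesis of (3.1) for large $n$. Otherwise, along a subsequence, there are elements $g_n=\exp(D_n\xi_n)\notin\Lambda$ with $\xi_n$ bounded, and points $x_n$ with $g_nx_n=x_n$. We may assume that $g_n\to g\in Z$ and $x_n\to x$. Then $gx=x$, so $g\in\Lambda$. Now $g_ng^{-1}$ fixes $x_n$ and tends to $1$. Hence $g_n=g$ eventually, a contradiction.

Let $U$ be a compact neighbourhood of $0$ containing all the sets $W_n(\varepsilon')$, and let $U^k$ be its $k$-th power for $*$. For fixed $k$ and large $n$ we have $W_n(\varepsilon')*_nU^k\subset U^{k+2}$. Apply the right side of (3.1) to $U^k$, then (3.2) and the left side of (3.1) to $U^{k+2}$. This gives
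$$\limsup_m m^{-p}\mathcal S(\varepsilon',m)\le\frac{\operatorname{vol}U^{k+4}}{\operatorname{vol}U^k}\,\liminf_n n^{-p}\mathcal S(\varepsilon,n).$$
Connected nilpotent Lie groups have polynomial volume growth, so the infimum over $k$ of the volume ratio is $1$.

The function $\varepsilon\mapsto\liminf_n n^{-p}\mathcal S(\varepsilon,n)$ is monotone, and it is positive and finite by (2.4). If $\varepsilon'$ is a continuity point, letting $\varepsilon\uparrow\varepsilon'$ shows that the limit exists at $\varepsilon'$. ∎

## 4. Proof of Theorem B

Each word of a coding determines a small compact subset of $X$, and longer words determine smaller sets. We select a centre of each set so that the centres move a bounded total distance as the word grows. At most scales the centres then hardly move. A shearing argument shows that this is possible only if there are many different centres.

### 4.1 A centre of bounded variation

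**Lemma 4.1.** There is a map $\sigma$ from nonempty compact subsets of $G_0$ to $G_0$ such that $\sigma(Kg)=\sigma(K)g$, and such that $\sigma(K)\in Z$ whenever $K\subset Z$. On subsets of a fixed bounded set, $\sigma$ is bounded and Lipschitz for the Hausdorff distance, and there is a bounded continuous function $\Psi$ with
$$K'\subset K\quad\Longrightarrow\quad|\sigma(K)\sigma(K')^{-1}|\le\Psi(K)-\Psi(K').$$

*Proof.* Take a complete flag $\mathfrak g=\mathfrak f_1\supset\dots\supset\mathfrak f_{d+1}=0$ with $[\mathfrak g,\mathfrak f_i]\subset\mathfrak f_{i+1}$. Choose $b_i\in\mathfrak f_i\setminus\mathfrak f_{i+1}$, taking $b_i\in\mathfrak z$ whenever possible. The $b_i$ that lie in $\mathfrak z$ form a basis of $\mathfrak z$.

Let $g_i$ be the coordinates of $\log g$ in the basis $(b_i)$. The Baker–Campbell–Hausdorff formula gives polynomials $Q_i$ with
$$(gh^{-1})_i=g_i-h_i+Q_i(g_1,\dots,g_{i-1},h_1,\dots,h_{i-1}).$$
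Define $h=\sigma(K)$ recursively by $h_i=\max_{g\in K}(g_i+Q_i)$. Thus $h$ is the unique solution of
$$\max_{g\in K}(gh^{-1})_i=0\qquad(1\le i\le d).$$
Uniqueness gives $\sigma(Kg)=\sigma(K)g$. If $K\subset Z$, the same recursion inside $Z$ produces a solution of all $d$ equations, so $\sigma(K)\in Z$. Boundedness and the Lipschitz property follow by induction on $i$.

Let $K'\subset K$ and put $\Delta_i=\sigma(K)_i-\sigma(K')_i$. The recursion gives $\Delta_i\ge-C\sum_{l<i}|\Delta_l|$, so
$$|\Delta_i|\le\Delta_i+2C\sum_{l<i}|\Delta_l|.$$
Define $a_l=1+2C\sum_{i>l}a_i$ by downward recursion. Multiplying by $a_i$ and summing gives $\sum|\Delta_i|\le\sum a_i\Delta_i$. So a large multiple of $\sum a_i\sigma(K)_i$ serves as $\Psi(K)$. ∎

### 4.2 Shearing

The next lemma uses the classical method of mixing by shearing [M]. We need an estimate that is uniform in $n$.

**Lemma 4.2.** Let $0<\delta<1$, and let $\phi:X\to[0,1]$ be $\delta^{-1}$-Lipschitz for $\rho_n$. For an integer $M\geq1$ put $\Phi=\frac1{Mn}\sum_{0\le t<Mn}\phi\circ T^t$. Then, uniformly for $u$ in a bounded subset of $Z_1$,
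$$\|\Phi\circ u-\Phi\|_2^2\le C\delta^{-1}M^{-1/(d+2)}.$$

*Proof.* Write $u=\exp\zeta$ and $\zeta=N\eta$, with $\eta$ bounded. Then $A^t\eta=\eta+t\zeta$. Since $u$ commutes with $T$, the function $\psi=\phi\circ u-\phi$ is $C\delta^{-1}$-Lipschitz for $\rho_n$.

Let $t\ge n$, $R\ge1$ and $0\le s\le R$, and put $a_s=\exp(s\eta/t)$. Then
$$|a_s|_n\le CRn/t,\qquad |(A^ta_s)\exp(-s\zeta)|_n\le CR^{d+1}n/t.$$
For the second bound, note that $A^{t+k}a_s=\exp(s\zeta+s(\eta+k\zeta)/t)$, and that $\exp$ is $O(R^d)$-Lipschitz on a ball of radius $O(R)$.

Substitute $a_sx$ for $x$ in the correlation integral and average over $s$:
$$\langle\psi\circ T^t,\psi\rangle=\int\psi(x)\,\frac1R\int_0^R\psi(\exp(s\zeta)T^tx)\,ds\,d\mu(x)+O(\delta^{-1}R^{d+1}n/t).$$
The integral over $s$ telescopes and has absolute value at most $1$. Taking $R=(t/n)^{1/(d+2)}$ gives
$$|\langle\psi\circ T^t,\psi\rangle|\le C\delta^{-1}(n/t)^{1/(d+2)}.$$
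Finally, $\|\Phi\circ u-\Phi\|_2^2\le\frac2{Mn}\sum_{0\le t<Mn}|\langle\psi\circ T^t,\psi\rangle|$, and the terms with $t<n$ are at most $1$. ∎

**Lemma 4.3.** For almost every Heisenberg system, the function $\Phi$ of Lemma 4.2 satisfies
$$\Big\|\Phi-\int\phi\,d\mu\Big\|_2\le C\delta^{-1}M^{-1/10}\log^2(2n).$$

*Proof.* Let $a\in\mathbb R^2$ be the image of $\tau$ in the abelianization. For $a$ in a bounded set, the condition $|m\cdot a-l|<\eta$ has measure $O(\eta/|m|)$. By Borel–Cantelli, summing over $m$ and $l$, almost every $a$ satisfies
$$\|m\cdot a\|_{\mathbb T}\ge \frac{c}{|m|\log^2(2|m|)\,(1+|m\cdot a|)^2}\qquad(m\in\mathbb Z^2\setminus\{0\}). \tag{4.1}$$

Here $Z_1$ is the centre. By Lemma 4.2, replacing $\phi$ by its average $\bar\phi$ over the central circle changes $\Phi$ by $O(\delta^{-1}M^{-1/10})$ in $L^2$. The function $\bar\phi$ on $\mathbb T^2$ is $Cn/\delta$-Lipschitz. It is $C/\delta$-Lipschitz in the direction $a$, because $\log\tau\in\mathfrak z$.

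By Parseval, the frequencies with $|m|>Rn$ or $|m\cdot a|>R$ contribute $O(1/(\delta R))$ in $L^2$. On every other nonzero frequency, (4.1) shows that time averaging multiplies the coefficient by $O(R^3\log^2(2Rn)/M)$. Take $R=M^{1/5}$. ∎

### 4.3 Counting words

Let $\Omega$ be an $\varepsilon$-coding with $\varepsilon\le\varepsilon_0/2$, and put $\hat T=S\times T$. Let $\mathbb E$ denote integration against an invariant probability measure on $\Omega$. This measure projects to $\mu$.

For $\omega=(y,x)\in\Omega$ and a finite interval $I\ni0$, define the nonempty compact set
$$K_I(\omega)=\{g:\ |g|\le\varepsilon_0,\ (y',gx)\in\Omega\text{ for some }y'\text{ with }y'|_I=y|_I\}.$$
It decreases as $I$ grows. By (2.1) it has the following properties.

- Its elements satisfy $|A^kg|\le\varepsilon$ for $k\in I$.
- $K_{I-k}(\hat T^k\omega)=A^kK_I(\omega)$ for $k\in I$.
- If $\omega'=(y',hx)\in\Omega$ with $y'|_I=y|_I$ and $h\in K_I(\omega)$, then $K_I(\omega')=K_I(\omega)h^{-1}$.

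By the last property, $K_I$ is continuous in $\omega$, and the point $\sigma(K_I(\omega))x$ depends only on the word $y|_I$. Put
$$v(n)=\mathbb E\,\Psi(K_{[-n,n]}).$$
By Lemma 4.1, $v$ is bounded and nonincreasing.

**Proposition 4.4.** Let $\delta$ be sufficiently small and let $M=\lceil\delta^{-10d^2}\rceil$. If $v(n)-v(2M^2n)\le\delta$, then
$$\mathcal C(3n)\ge c\,n^p\delta^{-q}.$$
For the systems of Lemma 4.3, $q$ can be replaced by $3$ provided that $\log(2n)\le\delta^{-2}$.

*Proof.* **Step 1: the centres follow a true orbit.** Put $f(\omega)=\sigma(K_{[-n,n]}(\omega))x$, $m=M^2n$ and $I=[-m,m]$. For $0\le k\le2Mn$ we have $[-n,n]\subset I-k\subset[-2m,2m]$. By Lemma 4.1 and invariance, the mean distance between
$$\sigma(K_{[-n,n]}(\hat T^k\omega))\quad\text{and}\quad\sigma(K_{I-k}(\hat T^k\omega))=\sigma(A^kK_I(\omega))$$
is at most $v(n)-v(2m)\le\delta$.

If $\exp\xi\in K_I(\omega)$, then $\|D_m^{-1}\xi\|\le C$. Let $\xi^0\in\mathfrak z$ be the part of $\xi$ on the basis vectors with $w_i=0$. By (2.2), $A^k\xi=\xi^0+O(1/M)$. Define
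$$g(\omega)=\sigma\big(\{\exp\xi^0:\exp\xi\in K_I(\omega)\}\big),\qquad z(\omega)=g(\omega)x .$$
Then $g(\omega)$ lies in a fixed compact subset of $Z$, and it is within $O(1/M)$ of $\sigma(A^kK_I(\omega))$. Since $g(\omega)$ commutes with $T$,
$$\mathbb E\,\rho\big(f(\hat T^k\omega),T^kz(\omega)\big)\le C\delta\qquad(0\le k\le2Mn). \tag{4.2}$$

**Step 2: this orbit stays near a small set.** The word $w=y|_{[-n,2n)}$ determines the points $f(\hat T^k\omega)$ for $0\le k<n$. Choose $x_w\in X$ minimizing $\sum_{0\le k<n}\rho(f(\hat T^k\omega),T^kx_w)$. The set $F$ of all $x_w$ has at most $\mathcal C(3n)$ elements.

By the triangle inequality and Lemma 2.1, every $x'\in X$ satisfies
$$\rho_n(x',F)\le\frac Cn\sum_{0\le k<n}\rho(f(\hat T^k\omega),T^kx').$$
Apply this with $\hat T^t\omega$ in place of $\omega$ and with $x'=T^tz(\omega)$. By (4.2), there is a constant $C'\ge1$ with $\mathbb E\,\rho_n(T^tz,F)\le C'\delta$ for $0\le t<Mn$.

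Put $\phi=\max\{0,\,1-\rho_n(\cdot,F)/(4C'\delta)\}$, and define $\Phi$ as in Lemma 4.2. Using (2.4) for the second inequality, we get
$$\mathbb E\,\Phi(g(\omega)x)\ge\frac34,\qquad\int\Phi\,d\mu=\int\phi\,d\mu\le C\,\mathcal C(3n)\,\delta^dn^{-p}. \tag{4.3}$$

**Step 3: removing the dependence on $g(\omega)$.** For $g,g'\in Z$ we have $|\Phi(gx)-\Phi(g'x)|\le\delta^{-1}|g'g^{-1}|$. Write $Z=Z_1\exp\mathfrak c$, where $\mathfrak c$ is a linear complement of $\mathfrak z_1$ in $\mathfrak z$.

Taking nets in the two factors gives uniformly bounded finite sets $U\subset Z_1$ and $U'\subset\exp\mathfrak c$ with
$$\#U'\le C\delta^{-(d-q)},\qquad\#U\cdot\#U'\le C\delta^{-d},$$
such that every $g(\omega)$ is within $\delta/4$ of $UU'$. Hence
$$\frac12\le\int\max_{u\in U,\,h\in U'}\Phi(uhx)\,d\mu(x)\le C\delta^{-(d-q)}\int\phi\,d\mu+C\delta^{-d}\max_{u\in U}\|\Phi\circ u-\Phi\|_2 .$$
By Lemma 4.2 and the choice of $M$, the last term is at most $1/4$ for small $\delta$. Thus $\int\phi\,d\mu\ge c\delta^{d-q}$, and (4.3) gives the first claim.

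In the Heisenberg case, bound the integral of the maximum instead by
$$\int\phi\,d\mu+C\delta^{-3}\Big\|\Phi-\int\phi\,d\mu\Big\|_2.$$
By Lemma 4.3 the second term is $O(\delta^{-8}M^{-1/10})=O(\delta)$. So $\int\phi\,d\mu\ge1/4$, and (4.3) gives the exponent $3$. ∎

**Proof of Theorem B.** Fix $\theta>0$. For a large integer $J$ put $\delta=\theta(\log J)/J$. Then $2M^2\le2^\ell$ for an integer $\ell=O(\log J)$. By monotonicity,
$$\sum_{J\le j<2J}\big(v(2^j)-v(2^{j+\ell})\big)\le\ell\,\big(v(2^J)-\lim_{n\to\infty} v(n)\big)=o(\log J).$$
So only $o(J)$ summands exceed $\delta$. For all other $j\in[J,2J)$, Proposition 4.4 gives
$$\mathcal C(3\cdot2^j)\ge c\,\theta^{-q}\,2^{jp}(j/\log j)^q,$$
where $c$ is independent of $\theta$. The extra Heisenberg condition $\log 2^{j+1}\le\delta^{-2}$ also holds for large $J$.

The exceptional $j$ have density zero. Since $\mathcal C$ is nondecreasing, the bound extends, with a smaller $c$, to $3\cdot2^j\le n<3\cdot2^{j+1}$. Taking $\theta$ small proves the theorem. ∎

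## 5. Constructing symbolic extensions

We approximate $X$ at each scale by a finite graph, and embed the walks of each graph into those of the preceding one. Storing finer levels in markers on coarser levels is a standard idea for symbolic extensions; see [BD]. The task here is to do it while controlling the number of words at every scale.

### 5.1 Orbit-separated sets

**Lemma 5.1.** Let $\delta$ be small, and let $V$ be a $(\delta,n)$-orbit-separated set of size $\mathcal R(\delta,n)$.

- **(a)** For every $x$ there are $v\in V$ and $|k|\le n$ with $\rho_n(T^kx,v)\le C_0\delta$.
- **(b)** Let $x\in X$, $a\ge1$ and $\delta\le r\le c(a)$. The number of $v\in V$ with $\rho_n(T^kx,v)\le r$ for some $|k|\le an$ is $O_a((r/\delta)^d)$. Under (NR), the same bound holds for the number of pairs $(v,k)$.
- **(c)** We have $c\delta^{-d}n^{p-1}\le\#V\le C\delta^{-d}n^p$. Under (NR), $\#V\le C\delta^{-d}n^{p-1}$.
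- **(d)** For small $\varepsilon\ge\delta$, we have $\mathcal R(\delta,n)\le C(\varepsilon/\delta)^d\,\mathcal R(\varepsilon,n)$.

*Proof.* Part (a) follows from maximality and (2.3).

For (b), divide the range of $k$ into $O(a)$ intervals of length at most $n$. Within one interval, the points $T^{-k}v$ lie within $C(a)r$ of $x$. By (2.3), points with different $v$ are $\delta/C(a)$-separated. Under (NR), so are points with the same $v$ and different $k$. Apply the packing bound.

For (c), the balls $B_n(T^{-k}v,C\delta)$ with $v\in V$ and $|k|\le n$ cover $X$, while $V$ itself is $\delta$-separated. Under (NR), the $n\,\#V$ points $T^kv$ with $0\le k<n$ are $c\delta$-separated. Apply (2.4) in each case.

For (d), let $V'$ be a largest $(\varepsilon,n)$-orbit-separated set. By (a) and (2.3), every $v\in V$ is within $C\varepsilon$ of $T^kv'$ for some $v'\in V'$ and $|k|\le n$. Apply (b) to each $v'$. ∎

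### 5.2 The graphs

We treat two cases together. In both, $n=2^j$ is large, $\delta=\delta(n)=\delta_j$, and $V=V_n$ is as in Lemma 5.1.

- **Case 1.** The hypothesis of Theorem C holds. Put $b=0$ and $\beta=1$.
- **Case 2.** The system is arbitrary and $\delta_j=j^{-2}$. Fix an integer $b\ge1$ and put $\beta=\beta(n)=\lfloor n^{1/b}\rfloor+1$.

Put $a=2b+2$. Constants may now depend on $b$. Until §5.4 they do not depend on the parameters $L$ and $Q$ below, unless this is indicated.

Call $(v,v',m)\in V\times V\times\mathbb Z$ *admissible* if
$$an\le m\le4an,\qquad\rho_n(T^mv,v')\le C_1\delta,\qquad\text{where }C_1=(C(4a)+1)(C_0+1)+1 .$$

We build a directed graph from *junctions* and *links*. A link is a directed path from one junction to another, with its own interior vertices. The junctions are the pairs $(v,i)$ with $v\in V$ and $0\le i\le b$. The junction $(v,i)$ has the label $T^{2in}v\in X$. We identify $v$ with $(v,0)$.

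**Lemma 5.2.** The links can be chosen so that:

1. for every admissible $(v,v',m)$ there is a walk of length $m$ from $v$ to $v'$, which we call a *route*;
2. each junction has $O(\beta)$ outgoing links;
3. a link of length $m$ from a junction labelled $x$ to one labelled $x'$ satisfies $n\le m\le4an$ and $\rho_n(T^mx,x')\le C\delta$.

*Proof.* In Case 1, take one link for each admissible triple and use Lemma 5.1(b).

In Case 2 there may be many admissible lengths for a given pair $(v,v')$, so we produce them digit by digit. Fix $v$, and put $r=2C(4a)C_1\delta$ and
$$E_i=\{t\in\mathbb Z:\ |t|\le n\beta^{-i},\ \rho_n(T^tv,v)\le r\}.$$
By the packing bound, the closed $\rho_n$-ball of radius $r$ about $v$ splits into $O(1)$ pieces of diameter at most $r/C(1)$. Split the range of $t$ into $2\beta$ intervals of length $n\beta^{-i-1}$.

Classify $t\in E_i$ by its interval and by the piece containing $T^tv$. Let $F_i$ contain one element of each class, so that $\#F_i=O(\beta)$. If $t$ and $t'$ are in the same class, then $t-t'\in E_{i+1}$ by (2.3). Since $E_b=\{0\}$, we obtain
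$$E_0\subset F_0+\dots+F_{b-1}.$$

For each $i<b$ and $t\in F_i$, add a link of length $2n+t$ from $(v,i)$ to $(v,i+1)$.

Next split $[an,4an]$ into $3a$ intervals of length $n$. For each $v'$ and each interval that contains an admissible length for $(v,v')$, choose one such length $m_0$. Add a link of length $m_0-2bn$ from $(v,b)$ to $v'$. By Lemma 5.1(b), there are $O(1)$ links of this second kind.

If $(v,v',m)$ is admissible and $m_0$ was chosen in the same interval as $m$, then $m-m_0\in E_0$. This gives property 1. Property 2 follows from the counts above, and property 3 from (2.3). ∎

For a link as in property 3, write $T^{-m}x'=\exp(\xi)x$ with $\|\xi\|_n\le C\delta$. Give its $k$-th vertex the label $T^k(\exp(k\xi/m)x)$. This spreads the error evenly along the link. By (2.3), the labels $x_t$ along any walk satisfy
$$\rho_n(Tx_t,x_{t+1})\le C\delta/n. \tag{5.1}$$

Finally, replace each link by parallel copies with the same labels and with *colours* $0,1,\dots,Q\beta$. The integer $Q$ will be fixed below. Call the resulting graph $\mathcal G_n$, and let $\Sigma_n$ be the subshift of its bi-infinite walks.

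Lemma 5.1(a), applied to $T^{2an}v$, shows that every $v$ begins an admissible triple. So the graph contains a cycle, and $\Sigma_n\ne\emptyset$.

The graph has out-degrees $O(Q\beta^2)$ and has $O(Q\beta^2n\,\#V)$ vertices. A walk with $n$ vertices meets at most one junction. Hence
$$\mathcal C_{\Sigma_n}(n)\le CQ^2\beta^4\,n\,\mathcal R(\delta,n). \tag{5.2}$$

### 5.3 Passing between scales

**Lemma 5.3.** There are a power of two $L$ and an integer $Q$ such that, for all large $n=2^j$, there is a graph homomorphism $\mathcal G_{Ln}\to\mathcal G_n$ that moves labels by at most $C\delta(n)$ and induces an injection $\Sigma_{Ln}\to\Sigma_n$.

*Proof.* For fixed $L$ and large $n$, we have $\delta/2\le\delta(Ln)\le2\delta$. By (5.1) at scale $Ln$, the labels along a walk in $\mathcal G_{Ln}$ satisfy $\rho_n(Tx_t,x_{t+1})\le C\delta/(Ln)$. Summing these errors with (2.3) gives
$$\rho_n(T^kx_t,x_{t+k})\le C\delta/L\le\delta\qquad(|k|\le4an), \tag{5.3}$$
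provided that $L$ is large.

*Images of junctions.* Let $u$ be a junction of $\mathcal G_{Ln}$, with label $x$. By Lemma 5.1(a), choose times $t^\pm(u)$ within $n$ of $\pm an$, and points $v^\pm(u)\in V_n$, such that
$$\rho_n(T^{t^\pm}x,v^\pm)\le C_0\delta .$$
The triple $(v^-,v^+,t^+-t^-)$ is admissible. Fix a route for it that uses only colour $0$, and parametrize this route by $[t^-,t^+]$. Map $u$ to the vertex at time $0$.

*Images of links.* Let $e$ be a link of $\mathcal G_{Ln}$ from $u$ to $u'$, with labels $x_0,\dots,x_\ell$. Then $\ell\ge Ln$. On $[0,t^+(u)]$ and on $[\ell+t^-(u'),\ell]$, follow the routes already fixed for $u$ and $u'$. Call the remaining interval $[t^+(u),\ell+t^-(u')]$ the *core* of $e$.

Divide the core into intervals with lengths in $[2an,3an]$. By Lemma 5.1(a) and (5.3), we can move each interior division point by at most $n$, to a time $t$ at which
$$\rho_n(x_t,v_t)\le(C_0+1)\delta\quad\text{for some }v_t\in V_n.$$
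The same inequality holds at the two ends of the core, with $v^+(u)$ and $v^-(u')$.

For consecutive division times $t<t'$, the triple $(v_t,v_{t'},t'-t)$ is admissible, by (5.3) and the choice of $C_1$. Map the core to a concatenation of routes for these triples. For large $L$, this concatenation has at least $L/(4a)\ge2$ links.

We have defined a homomorphism. By (5.1), the labels of a route starting at $v$ stay within $C\delta$ of the orbit of $v$. Together with (5.3), this shows that labels move by at most $C\delta$.

*Colours.* We use only nonzero colours on the images of cores. We choose them so that different links $e$ have different coloured core images. This can be done greedily, by the following counts.

In Case 1, suppose that the image of the core of $e$ starts at a given $v\in V_n$. The initial junction $u\in V_{Ln}$ of $e$ then satisfies $\rho_{Ln}(T^{-t^+(u)}v,u)=O_L(\delta(Ln))$. By Lemma 5.1(b) at scale $Ln$, there are $O_L(1)$ such $u$, and hence $O_L(Q)$ such links $e$. Each core image has at least $Q^2$ colourings. So it suffices to take $Q$ large after fixing $L$.

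In Case 2, take $Q=1$. By Lemma 5.1(c), the graph $\mathcal G_{Ln}$ has at most $n^{p+3}$ links for large $n$. Each core image has at least $n^{L/(4ab)}$ colourings. So it suffices to take $L\ge4ab(p+3)$.

In the image of a bi-infinite walk, the cores are exactly the maximal runs of links with nonzero colours. Each run determines its link $e$ and the time at which $e$ starts. This proves injectivity. ∎

### 5.4 The limit

Put $n_i=L^i$ for $i\ge i_0$, with $i_0$ large. By Lemma 5.3, the images of the $\Sigma_{n_i}$ in $\Sigma_{n_{i_0}}$ form a decreasing sequence of nonempty subshifts. Let $Y$ be a minimal subshift of their intersection.

Each $y\in Y$ has a unique lift to $\Sigma_{n_i}$, which depends continuously on $y$. Let $\pi_i(y)\in X$ be the label of this lift at time zero. By Lemma 5.3 and (5.1),
$$\rho(\pi_iy,\pi_{i+1}y)\le C\delta(n_i),\qquad\rho(T\pi_iy,\pi_iSy)\le C\delta(n_i).$$
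Since $\sum_i\delta(n_i)<\infty$, the maps $\pi_i$ converge uniformly to a continuous map $\pi$ with $\pi S=T\pi$. It is onto because $X$ is minimal. So $Y$ is a minimal symbolic extension of $X$.

All the embeddings are letter-to-letter maps. Hence (5.2) gives
$$\mathcal C_Y(n)\le C\,\beta(n_i)^4\,n_i\,\mathcal R(\delta(n_i),n_i)\qquad(n_{i-1}<n\le n_i). \tag{5.4}$$

## 6. Proof of Theorem C

In Case 1, (5.4) and Lemma 5.1(c) give $\mathcal C_Y(n)\le Cn_i^p\delta(n_i)^{-d}$. Since $n_i<Ln$ and $\delta_{j+1}/\delta_j\to1$, this is the required bound. It remains to verify (NR) in the stated cases.

**Weyl systems.** If (NR) fails, then (2.1) and (2.2) give $\|k\alpha\|_{\mathbb T}\le C\delta n^{1-d}$ for some $0<|k|\le n$. For badly approximable $\alpha$ this is impossible when $\delta$ is small. In general the set of such $\alpha$ has measure $O(\delta)$, so Borel–Cantelli applies.

**Almost every nilsystem.** Let $G_2=[G,G]$ and $G_3=[G,G_2]$. These are closed connected subgroups of $G_0$, because $G$ is generated by $G_0$ and $\tau$. The groups $G_i\Gamma$ are closed [L]. With the quotient metric, (NR) for the factor $G/G_3\Gamma$ implies (NR) for $X$. So we may assume that $G$ is nonabelian and that $G_2$ is central.

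For $\theta\in\mathfrak g$, let $\tau_\theta=\exp(\theta)\tau$. Then $\mathrm{Ad}_{\tau_\theta}=1+N_\theta$, where $N_\theta=N+\operatorname{ad}\theta$. Let $\mathfrak g_2$ be the Lie algebra of $G_2$, and let a bar denote projection to $\mathfrak g/\mathfrak g_2\cong\mathbb R^m$. The vector $N_\theta\xi$ depends only on $\bar\theta$ and $\bar\xi$.

The affine map $\bar\theta\mapsto N_\theta$ is not identically zero, since $G$ is nonabelian. It therefore suffices to consider $\theta$ in a compact set on which $N_\theta\ne0$. The constants below are uniform on that set.

Suppose that (NR) fails for $\tau_\theta$, with $n\ge2$ and $\delta$ small. By (2.1), there are $0<|k|\le n$, $h\in G$, $\gamma\in\Gamma$ and $\xi\in\mathfrak g$ with
$$\tau_\theta^kh=\exp(\xi)h\gamma,\qquad\|\xi\|\le C\delta,\qquad\|N_\theta\xi\|\le C\delta/n .$$
Reducing modulo $G_2$ shows that $l=k\bar\theta-\bar\xi$ lies in a coset of a fixed discrete subgroup of $\mathbb R^m$. The coset depends only on $k$. Since $l=O(|k|)$, there are $O(|k|^m)$ possibilities for $l$.

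Because $[\xi,\xi]=0$, we have $N_{l/k}\bar\xi=N_\theta\xi$. Also $\|N_{l/k}\|\ge c$, since $l/k$ is within $C\delta$ of $\bar\theta$. Thus, for fixed $k$ and $l$, the vector $\bar\xi$ lies in a set of measure $O(\delta^m/n)$. Hence $\bar\theta=(l+\bar\xi)/k$ lies in a set of measure $O(|k|^{-m}\delta/n)$.

Summing over $l$ and $k$, the exceptional $\theta$ have measure $O(\delta)$. Since $\sum\delta_j<\infty$, Borel–Cantelli completes the proof. ∎

## 7. Proof of Theorem D

Put $\chi=\limsup_n\log\mathcal R(\varepsilon,n)/\log n$. By Lemma 5.1(c), $p-1\le\chi\le p$.

**Upper bound.** In Case 2, (5.4) and Lemma 5.1(d) give a symbolic extension with exponent at most $1+\chi+4/b$. Let $b\to\infty$.

**Lower bound.** We use a variant of the Morse–Hedlund argument. A symbolic extension $Y$ has no periodic point, since $X$ has none. Fix a word $u$ of $Y$ of length $n$. For $m\ge n$, let $\mathcal L_m(u)$ be the set of words of $Y$ of length $m$ that contain $u$.

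Every word in $\mathcal L_m(u)$ has both a right and a left extension in $\mathcal L_{m+1}(u)$. Suppose that these two sets have the same size. Then right extensions are unique, and the length-$m$ suffix of every word in $\mathcal L_{m+1}(u)$ lies in $\mathcal L_m(u)$. A sequence containing $u$ is then eventually periodic, which is impossible. Therefore $\#\mathcal L_{2n}(u)\ge n+1$.

Pass to a higher block presentation in which a symbol determines the point of $X$ to within $\varepsilon'<\varepsilon/(C(1)+1)$. Let $V$ be $(\varepsilon,n)$-orbit-separated. For $v\in V$, let $u_v$ be the initial word of length $n$ of a preimage of $v$.

If a word of length $2n$ contains $u_v$ and $u_{v'}$ at positions $i$ and $i'$, then (2.3) gives $\rho_n(T^{i'-i}v,v')<\varepsilon$. So $v=v'$. The sets $\mathcal L_{2n}(u_v)$ are therefore disjoint, and
$$\mathcal C_Y(2n)\ge(n+1)\,\mathcal R(\varepsilon,n).$$
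This proves the general formula.

**The skew shift.** We must show that $\chi=1-2/\iota(\alpha)$. Whenever either side is small, we have
$$\rho_n\big((x,y),(x',y')\big)\asymp n\|x-x'\|_{\mathbb T}+\|y-y'\|_{\mathbb T}.$$

First let $\nu=2$ or $2<\nu<\iota(\alpha)$. There are infinitely many $m$ with $\|m\alpha\|_{\mathbb T}\le m^{1-\nu}$. For such an $m$ put $n=\lceil m^{\nu/2}\rceil$. If $\rho_n(T^k(x,0),(x',0))<\varepsilon$ for some $|k|\le n$, then
$$\|m(x-x')\|_{\mathbb T}\le Cm/n+n\|m\alpha\|_{\mathbb T}\le C'm/n .$$
Choosing points $x$ whose multiples $mx$ are more than $C'm/n$ apart gives
$$\mathcal R(\varepsilon,n)\ge cn/m\ge cn^{1-2/\nu}.$$
Hence $\chi\ge1-2/\iota(\alpha)$. Since $\chi\le1$, this settles the case $\iota(\alpha)=\infty$.

Now let $\nu>\iota(\alpha)$. Given $n$, Dirichlet's theorem gives coprime $l,m$ with $1\le m\le n$ and $\theta=|m\alpha-l|<1/n$. We have $\theta\ge cm^{1-\nu}$.

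The points $i\alpha$ with $0\le i<m$ are $2/m$-dense in the circle. Add to them the multiples $jm\alpha$ with $0\le j\le n/m$. This shows that, next to each $i\alpha$, there is an arc of length at least $\frac12(n\theta/m+1/n)$ all of whose points are within $1/n$ of $\{k\alpha:0\le k\le2n\}$. The number of translates of this set needed to form a $1/n$-dense subset of the circle is therefore
$$O\Big(1+\min\Big\{\frac1{n\theta},\frac nm\Big\}\Big)=O\Big(1+\min\Big\{\frac{m^{\nu-1}}n,\frac nm\Big\}\Big)=O(n^{1-2/\nu}).$$
The last step follows by comparing $m$ with $n^{2/\nu}$.

Taking $O_\varepsilon(1)$ further translates in each coordinate gives $O_\varepsilon(n^{1-2/\nu})$ points $w\in\mathbb T^2$ whose iterates $T^kw$, $0\le k\le2n$, are together $\varepsilon$-dense for $\rho_n$. By Lemma 5.1(b), $\mathcal R(\varepsilon,n)=O_\varepsilon(n^{1-2/\nu})$. Letting $\nu\downarrow\iota(\alpha)$ completes the proof. ∎
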